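\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\wC}{\widetilde C}
\newcommand{\wH}{\widetilde H}

\title{Helly numbers via Betti numbers: the coefficients matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of sets in $\R^d$ has bounded Helly number as soon as the first $\lceil d/2\rceil$ Betti numbers of all its intersections, taken over $\Z_2$, are bounded. We decide whether $\Z_2$ can be replaced by other coefficients in this theorem of Goaoc, Pat\'ak, Pat\'akov\'a, Tancer and Wagner. It cannot: for $d=6$ and for all $d\ge 8$, the statement fails over every field of characteristic different from two, including the rationals.

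More precisely, over such a field at least $\lfloor 2d/3\rfloor$ Betti numbers have to be controlled. In characteristic three this number is also sufficient, for every $d\ge2$. In any odd characteristic $p$, the first $d-\lceil (d-1)/p\rceil$ Betti numbers suffice. These positive results also bound Radon numbers. They rest on a version of Pat\'ak's Ramsey theorem for constrained drawings that holds in every dimension and over every field.
\end{abstract}

\section{Introduction}
Helly's theorem survives, with a worse constant, when convexity is replaced by a bound on the topological complexity of intersections. Extending work of Matou\v sek~\cite{Mat97}, Goaoc, Pat\'ak, Pat\'akov\'a, Tancer and Wagner~\cite{GPPTW} showed that in $\R^d$ it is enough to bound the Betti numbers in degrees below $\lceil d/2\rceil$, and that none of these degrees can be left out.

The coefficients in this theorem are $\Z_2$, and so are those in its later developments~\cite{Pkv,Pat,GHP,ABG}. Helly type theorems that come from the nerve lemma are often stated over $\mathbb Q$ instead~\cite{KM,CGG}; see~\cite{PP} for a survey of both approaches. The proof in~\cite{GPPTW} depends on the coefficients twice. Its Ramsey argument needs a finite field, and the van Kampen obstruction, which ends the proof, has order two. To our knowledge it has not been decided whether the theorem itself depends on them. In the present paper we show that it does.

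We begin by making the question quantitative.
\begin{definition}
The \emph{Helly number} $h(\mathcal F)$ of a family $\mathcal F$ is the supremum of the sizes of its inclusion-minimal finite subfamilies with empty intersection.

For a field $\F$, the \emph{threshold} $\kappa(d,\F)$ is the least $k$ with the following property. For every $b$ there is $h$ such that $h(\mathcal F)\le h$ whenever $\mathcal F$ is a family of sets in $\R^d$ and $\dim\wH_i(\bigcap\mathcal G;\F)\le b$ for all $0\le i<k$ and all non-empty finite $\mathcal G\subseteq\mathcal F$.
\end{definition}
In this language, the result of~\cite{GPPTW} is that $\kappa(d,\Z_2)=\lceil d/2\rceil$.

Most of our upper bounds hold for a stronger parameter.
\begin{definition}
A \emph{closure operator} on $X$ is an extensive, monotone and idempotent map $\cl\colon2^X\to2^X$. Its \emph{Radon number} $r(\cl)$ is the least $r$ such that every $r$-element set has two disjoint subsets with intersecting closures.
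\end{definition}
A bound on the Radon number gives a bound on the Helly number~\cite{Levi}, as well as a fractional Helly theorem and weak $\varepsilon$-nets~\cite{HL}.

An example suggests why the field should matter. The $3$-skeleton of a large simplex does not embed in $\R^6$. Suppose that we attach each of its $3$-cells along \emph{twice} the usual boundary. If $2$ is invertible, homology does not notice the change. But the intersection number of any two $3$-cells is now multiplied by four, so an obstruction of order two should disappear. Our counterexamples carry out this idea in many dimensions at once. The construction stops working near dimension $2d/3$, where an obstruction of order three appears, and this obstruction gives a new Helly theorem.

To use that obstruction we have to draw a complex inside the sets of the family. Here we follow Pat\'ak~\cite{Pat}. He builds a constrained drawing of $K_n$ as a cone over $K_{n-1}$, lets all edges at the new vertex share one label, and finds this label by double counting. We do the same in every dimension. His pigeonhole principle for path components is replaced by affine dependence between cones, so the field may even be infinite.

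\paragraph*{Notation}
We write $[n]=\{1,\dots,n\}$. The complex $K_n^k$ consists of all subsets of $[n]$ with at most $k+1$ elements, including $\emptyset$, and $K[S]$ is the subcomplex of $K$ induced by $S$. The symbols $C$ and $\wC$ denote the ordinary and the augmented chain complex, simplicial or singular, over $\F$. A chain map between augmented complexes is \emph{non-trivial} if it is the identity in degree $-1$. The \emph{support} of a singular chain is the union of the images of its simplices. Tensor products follow the Koszul sign rule. The space of ordered $p$-tuples of distinct points of $\R^d$ is denoted $\Conf_p$.

The results are stated in Section~\ref{sec:main}. Section~\ref{sec:comb} contains the Ramsey theorem and uses only linear algebra. The upper bounds are proved in Section~\ref{sec:radon} and the counterexamples are built in Section~\ref{sec:opt}. Section~\ref{sec:open} lists what remains open.

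\section{Main results}\label{sec:main}
\begin{definition}
A \emph{system} on a finite set $P$ is a chain complex $M$ over $\F$ together with
\begin{enumerate}
\item subcomplexes $M(S)$, $S\subseteq P$, such that $M(S)\subseteq M(T)$ for $S\subseteq T$, and
\item a cycle $\omega\in M(\emptyset)$ of degree $-1$ that is a boundary in $M(\{x\})$ for every $x\in P$.
\end{enumerate}
The system is \emph{$(k,b)$-bounded} if $\dim H_i(M(S))\le b$ for all $0\le i<k$ and all $S\neq\emptyset$.

A chain map $\varphi\colon\wC(K_n^k)\to M$ is \emph{constrained} if $\varphi(\emptyset)=\omega$ and there are pairwise disjoint \emph{labels} $B_1,\dots,B_n\subseteq P$ such that $\varphi(\sigma)\in M(B_\sigma)$ for all faces $\sigma$. Here $B_\sigma:=\bigcup_{i\in\sigma}B_i$.
\end{definition}
The basic example is $M(S)=\wC(\cl S)$ with $\omega=1$.

\begin{theorem}\label{thm:ramsey}
Let $n,k\ge1$ and $b\ge 0$. Set $m:=n(2^nb+1)$ and $N(n,b):=\sum_{j=0}^{n-1}m^j$. Then every $(k,b)$-bounded system on at least $N(n,b)$ points admits a constrained chain map from $\wC(K_n^k)$.
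\end{theorem}
We have not tried to optimize $N(n,b)$. What we need is that the field is arbitrary.

\begin{theorem}\label{thm:radon}
Let $d\ge2$, let $\F$ have odd characteristic $p$, and let $\cl$ be a closure operator on $\R^d$. Suppose that $\dim\wH_i(\cl S;\F)\le b$ for all $0\le i<k$ and all non-empty finite $S$.
\begin{enumerate}
\item If $pk>(p-1)(d-1)$, then $r(\cl)\le N\bigl((2p-1)(k+1),b\bigr)$.\label{it:odd}
\item If $p=3$ and $3k=2(d-1)$, then $r(\cl)$ is bounded in terms of $b$ and $d$.\label{it:three}
\end{enumerate}
\end{theorem}

In characteristic zero we only have the following.
\begin{theorem}\label{thm:any}
For every field $\F$, we have $\kappa(d,\F)\le d$.
\end{theorem}

The next theorem provides the lower bounds.
\begin{theorem}\label{thm:lower}
Let $k\ge0$ and $3k\le 2d-3$. For every $n\ge2$ there are $n$ compact polyhedra in $\R^d$ with empty intersection such that the intersection $L$ of any non-empty proper subfamily is non-empty and satisfies $\wH_i(L;\Z[\frac12])=0$ for all $i<k$.
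\end{theorem}

Together these results answer our question.
\begin{theorem}\label{thm:threshold}
Let $d\ge 2$ and let $\F$ be a field of characteristic $p\ne2$. Then
\[
\kappa(d,\F)=\Bigl\lfloor\frac{2d}3\Bigr\rfloor\ \text{ if }p=3,\qquad\qquad
\Bigl\lfloor\frac{2d}3\Bigr\rfloor\le\kappa(d,\F)\le
\begin{cases}d-\lceil (d-1)/p\rceil&\text{if }p\ge5,\\ d&\text{if }p=0.\end{cases}
\]
In particular, $\kappa(d,\F)>\lceil d/2\rceil$ for $d=6$ and for all $d\ge8$.
\end{theorem}
The lower bound is Theorem~\ref{thm:lower} with $k=\lfloor 2d/3\rfloor-1$. For the upper bounds, note that $d-\lceil(d-1)/p\rceil$ is the least $k$ with $pk>(p-1)(d-1)$, and that $\lfloor 2d/3\rfloor$ is the least $k$ with $3k\ge2(d-1)$. The passage from Radon to Helly numbers is recalled in Subsection~\ref{sec:strategy}.

Thus the theorem of~\cite{GPPTW} is false for the ordinary rational Betti numbers, even when those in the relevant reduced degrees all vanish. We do not determine the exact threshold for $p\ge5$ and $p=0$.

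\section{Combinatorial part}\label{sec:comb}
Throughout this section $M$ is a $(k,b)$-bounded system on $P$.
\begin{definition}
Let $\varphi\colon\wC(K_j^k)\to M$ be constrained, and let $A\subseteq P$ be disjoint from its labels. A \emph{cone of $\varphi$ over $A$} is a linear map $h\colon\wC(K_j^{k-1})\to M$ of degree one such that
\[\partial h+h\partial=\varphi\qquad\text{and}\qquad h(\sigma)\in M(B_\sigma\cup A)\ \text{ for all }\sigma.\]
\end{definition}
A cone lets us add a vertex $v=j+1$ with label $A$. Orient the new faces so that $\partial(v*\sigma)=\sigma-v*\partial\sigma$, and send $v*\sigma$ to $h(\sigma)$. The result is a constrained chain map on $K_{j+1}^k$, which we call $\varphi*h$. As in~\cite{Pat}, all the new faces share the label $A$.

The following lemma takes the place of the bound for stars in~\cite{Pat}.
\begin{lemma}\label{lem:star}
Let $\varphi\colon\wC(K_j^k)\to M$ be constrained. Let $A_0,\dots,A_m$ be non-empty sets, disjoint from each other and from the labels of $\varphi$. Suppose that for each $i$ in a set $I\subseteq\{0,\dots,m\}$ we are given a cone $h_i$ of $\varphi$ over $A_i$. Then, for all but at most $2^jb+1$ indices $i\in I$, the map $\varphi*h_i$ has a cone over $\bigcup_{l\ne i}A_l$.
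\end{lemma}
\begin{proof}
Put $S:=A_0\cup\dots\cup A_m$ and $L:=K_j^{k-2}$. Let $E_q$ be the space of linear maps $\psi\colon\wC(L)\to M$ of degree $q$ with $\psi(\sigma)\in M(B_\sigma\cup S)$ for all $\sigma\in L$. With $D\psi:=\partial\psi-(-1)^q\psi\partial$, these spaces form a chain complex $E$.

Filter $E$ by the subcomplexes of maps that vanish on all faces below a given dimension. The successive quotients are direct sums of shifted copies of the complexes $M(B_\sigma\cup S)$. Hence
\[\dim H_1(E)\le\sum_{\sigma\in L}\dim H_{\dim\sigma+1}\bigl(M(B_\sigma\cup S)\bigr)\le 2^jb,\]
since $0\le\dim\sigma+1<k$.

Restricted to $L$, every $h_i$ lies in $E_1$ and satisfies $Dh_i=\varphi$. So the classes of the $h_i$ modulo $DE_2$ lie in an affine space of dimension at most $2^jb$. At most $2^jb+1$ of them lie outside the affine hull of the others. For any other index $i$, there are an affine combination $g$ of the cones $h_l$, $l\in I\setminus\{i\}$, and a map $w\in E_2$ such that
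\[h_i-g=\partial w-w\partial\quad\text{on }L.\]
Note that $g$ is a cone of $\varphi$ over $A:=\bigcup_{l\neq i}A_l$.

Define $h'(\sigma):=g(\sigma)$ for $\sigma\in K_j^{k-1}$ and $h'(v*\sigma):=w(\sigma)$ for $\sigma\in L$. Then $w(\sigma)\in M(B_\sigma\cup A_i\cup A)$ and
\[(\partial h'+h'\partial)(v*\sigma)=\partial w(\sigma)+g(\sigma)-w(\partial\sigma)=h_i(\sigma).\]
Therefore $h'$ is a cone of $\varphi*h_i$ over $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ramsey}]
We prove the following by induction on $j=0,\dots,n-1$. There is a constrained map $\varphi_j$ on $K_j^k$, with labels of sizes $1,m,\dots,m^{j-1}$, that has a cone over at least a fraction $1-j/n$ of the $m^j$-element sets of unused points.

For $j=0$, a cone over $\{x\}$ is a chain of $M(\{x\})$ with boundary $\omega$, and it exists for every $x$.

Suppose that $\varphi_j$ is given and $j\le n-2$. For each $m^j$-element set $A$ that admits a cone, fix one and call it $h_A$. Choose pairwise disjoint $m^j$-element sets $A_0,\dots,A_m$ of unused points uniformly at random. There is room for them, because $|P|\ge N(n,b)$. Their roles are symmetric, so by Lemma~\ref{lem:star}, with probability at least
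\[1-\frac jn-\frac{2^jb+1}{m+1}\ \ge\ 1-\frac{j+1}n,\]
the cone $h_{A_0}$ exists and $\varphi_j*h_{A_0}$ has a cone over $A_1\cup\dots\cup A_m$. Fix a value of $A_0$ for which the conditional probability is at least this large. Given $A_0$, the union $A_1\cup\dots\cup A_m$ is a uniformly random $m^{j+1}$-element set of the remaining points. So $\varphi_{j+1}:=\varphi_j*h_{A_0}$ is as required.

Finally, at least $m^{n-1}$ points are unused by $\varphi_{n-1}$, so it has a cone $h$. The map $\varphi_{n-1}*h$ proves the theorem.\end{proof}

\section{Proofs of the Radon and Helly theorems}\label{sec:radon}
\subsection{Proof strategy}\label{sec:strategy}
Let $P\subseteq\R^d$ be a large set whose disjoint subsets have disjoint closures. Theorem~\ref{thm:ramsey} gives a non-trivial chain map $\wC(K_n^k)\to\wC(\R^d)$ under which disjoint faces have disjoint supports. In Subsection~\ref{sec:odd} we show that this is impossible if $pk>(p-1)(d-1)$. In Subsection~\ref{sec:three} we gain one more dimension by applying Theorem~\ref{thm:ramsey} a second time, to a different system.

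Helly numbers are handled by Levi's argument~\cite{Levi}. Let $G_1,\dots,G_h$, $h\ge2$, be a minimal family with empty intersection. Pick $x_z\in\bigcap_{y\ne z}G_y$ and set $P:=\{x_1,\dots,x_h\}$. Let $\cl S$ be the intersection of the sets $G_y$ that contain $S$, or $\R^d$ if there are none. If $S,T\subseteq P$ are disjoint, then each $G_y$ contains $S$ or $T$, so $\cl S\cap\cl T=\emptyset$. Hence $h<r(\cl)$.

\subsection{Arbitrary fields}
\begin{proof}[Proof of Theorem~\ref{thm:any}]
Keep the notation just introduced, and suppose that $h\ge N(d+2,b)$. Theorem~\ref{thm:ramsey} gives a constrained map $\varphi$ on $K_{d+2}^d$, which is the boundary of a simplex $\Delta$ of dimension $d+1$. After enlarging $B_1$, we may assume that the labels partition $P$.

Let $A_j$ be the union of the supports of the chains $\varphi(\sigma)$ with $j\notin\sigma$. This set is compact, and it lies in $G_y$ whenever $x_y\in B_j$. Hence $\bigcap_jA_j=\emptyset$. So we can define $g\colon\R^d\to\Delta$ by taking barycentric coordinates proportional to the distances from $A_1,\dots,A_{d+2}$. The map $g$ sends the support of $\varphi(\sigma)$ into the face $\sigma$. By the acyclic carrier theorem, $g_\sharp\varphi$ induces the identity on $H_d(\partial\Delta)$.

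Let $o$ be the barycenter of $\Delta$. It follows that the isomorphism $H_d(\partial\Delta)\to H_d(\Delta\setminus\{o\})$ factors through $H_d(V)$, where $V=g^{-1}(\Delta\setminus\{o\})$. But $V$ is open in $\R^d$, so $H_d(V)=0$, a contradiction.
\end{proof}

\subsection{Odd characteristic}\label{sec:odd}
Let $\F$ have odd characteristic $p$. The obstruction we use is the one from the theorem of Cohen and Lusk~\cite{CL} on configuration spaces. We need it for chain maps, and we derive it by Dold's argument~\cite{Dold}.

Let $\tau$ generate $\Z_p$. Put $s_j:=1-\tau$ for odd $j$ and $s_j:=1+\tau+\dots+\tau^{p-1}$ for even $j$. Let $C$ be a non-negative chain complex of $\F[\Z_p]$-modules with an invariant augmentation $\varepsilon$. A \emph{ladder of length $t$} in $C$ is a sequence of chains $w_j\in C_j$, $0\le j\le t$, with $\varepsilon(w_0)\ne0$ and $\partial w_j=s_jw_{j-1}$. Since $s_{j+1}s_j=0$, the chain $s_{t+1}w_t$ is a (reduced) cycle, and the ladder can be prolonged exactly when this cycle is a boundary.

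\begin{lemma}\label{lem:dold}
Suppose that $C$ consists of free modules, that $H_j(C)=0$ for $j>D$, and that the homology of the coinvariants $C_{\Z_p}$ vanishes in all large degrees. Then $C$ has no ladder of length $D+1$.
\end{lemma}
\begin{proof}
Such a ladder can be prolonged indefinitely. After scaling, it defines an augmentation-preserving equivariant chain map from the periodic free resolution $W$ of $\F$ to $C$. Since $C$ is free, there is also such a map $C\to W$, and the composition is equivariantly homotopic to the identity of $W$. Hence the identity of $H_j(\Z_p;\F)=\F$ factors through $H_j(C_{\Z_p})$ for every $j$, a contradiction.
\end{proof}

Let $\Pi_p(K)\subseteq C(K)^{\otimes p}$ be spanned by the tensors of pairwise disjoint non-empty faces. The group $\Z_p$ permutes the factors cyclically.

\begin{lemma}\label{lem:ladder}
For $n=(2p-1)(k+1)$, the complex $\Pi_p(K_n^k)$ has a ladder of length $pk$.
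\end{lemma}
\begin{proof}
Let $K\subseteq K_n^k$ be the join of $k+1$ sets of $2p-1$ points each. Let $J$ be the complex of joins $\sigma_1*\dots*\sigma_p$ of pairwise disjoint faces of $K$. It is the join of $k+1$ chessboard complexes of size $(2p-1)\times p$, and each of these is $(p-2)$-connected~\cite{BLVZ}. So $J$ is $(p(k+1)-2)$-connected, and $C(J)$ has a ladder $z_0,\dots,z_{p(k+1)-1}$.

Let $\pi\colon J\to\Delta$ be the simplicial map onto the $(p-1)$-simplex that sends the $i$th factor to the $i$th vertex, and let $J_0:=\pi^{-1}(\partial\Delta)$. The cells of $J\setminus J_0$ are the products of the interior of $\Delta$ with the cells $\sigma_1\times\dots\times\sigma_p$. As $p$ is odd, $\Delta$ has even dimension and $\tau$ preserves its orientation. We thus have an equivariant isomorphism of chain complexes $C_{*+p-1}(J,J_0)\cong\Pi_p(K)_*$. Let $w_j$ be the image of $z_{j+p-1}$ for $0\le j\le pk$. Then $\partial w_j=s_jw_{j-1}$, because $p-1$ is even.

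The number $\varepsilon(w_0)$ is the coefficient of $\Delta$ in $\pi_\sharp z_{p-1}$. If it were zero, then $\pi_\sharp z_0,\dots,\pi_\sharp z_{p-1}$ would be a ladder of length $p-1$ in $C(\partial\Delta)$. This complex is free and has dimension $p-2$, so Lemma~\ref{lem:dold} excludes this.
\end{proof}

Suppose that $\varphi\colon\wC(K_n^k)\to\wC(\R^d)$ is non-trivial and that disjoint faces have disjoint supports. Let $\times$ be the Eilenberg--MacLane shuffle product. It is associative and graded commutative, so
\[\Psi(\sigma_1\otimes\dots\otimes\sigma_p):=\varphi(\sigma_1)\times\dots\times\varphi(\sigma_p)\]
is an augmentation-preserving chain map $\Pi_p(K_n^k)\to C(\Conf_p)$ that commutes with all permutations of the factors.

\begin{proposition}\label{prop:vkf}
In this situation, let $n=(2p-1)(k+1)$ and $D:=(p-1)(d-1)$. Then $pk\le D$. If $pk=D$, then $\Psi$ induces a non-zero map on $H_D$.
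\end{proposition}
\begin{proof}
The group $\Z_p$ acts freely on the manifold $\Conf_p$, whose homology vanishes above degree $D$~\cite{Cohen}. By Lemma~\ref{lem:dold}, $C(\Conf_p)$ has no ladder of length $D+1$. The image under $\Psi$ of the ladder from Lemma~\ref{lem:ladder} has length $pk$, so $pk\le D$. In the case of equality this image cannot be prolonged, so the cycle $s_{D+1}w_D$ is not mapped to a boundary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radon}(\ref{it:odd})]
Let $n=(2p-1)(k+1)$ and $|P|=N(n,b)$. Apply Theorem~\ref{thm:ramsey} to the system $\wC(\cl S)$. By Proposition~\ref{prop:vkf}, some two disjoint faces $\sigma,\rho$ have intersecting supports. Then $B_\sigma$ and $B_\rho$ are disjoint subsets of $P$ whose closures intersect.
\end{proof}

\subsection{Characteristic three}\label{sec:three}
Now let $p=3$ and $3k=2(d-1)$, so that $k\ge2$ and $k<d-1<2k$. Let $u$ be a cocycle that generates $H^{d-1}(\Conf_2)$, and let $u_{ij}$ be its pullbacks to $\Conf_3$. The group $H^{2d-2}(\Conf_3)$ is spanned by $u_{12}\smile u_{23}$ and its images under permutations of the points~\cite{Cohen}. We shall make this product vanish, in contradiction to Proposition~\ref{prop:vkf}. Secondary obstructions to embeddability in the same dimensions appear in~\cite{FKT,AK}.

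\begin{proof}[Proof of Theorem~\ref{thm:radon}(\ref{it:three})]
Set $n:=5(k+1)$, $n_1:=N(n,kb^2)$ and $n_0:=N(n_1+2,b)$. Suppose that $P$ is sufficiently large in terms of $n_0$ and $b$, and that its disjoint subsets have disjoint closures.

\emph{Step 1: connected sets.} Every $\cl S$ has at most $b+1$ path components. By Pat\'ak's theorem on constrained copies of complete graphs~\cite[Theorem~1]{Pat}, there are distinct points $y_1,\dots,y_{n_0}\in P$ and sets $l_{ij}\subseteq P\setminus\{y_1,\dots,y_{n_0}\}$ with two properties. The points $y_i$ and $y_j$ are joined by a path in $\cl(\{y_i,y_j\}\cup l_{ij})$, and disjoint pairs $ij$ have disjoint sets $l_{ij}$.

For $\emptyset\ne S\subseteq[n_0]$, consider the closure of the points $y_i$ and the sets $l_{ij}$ with $i,j\in S$. Let $X'_S$ be its path component that contains these points $y_i$, and let $X'_\emptyset:=\emptyset$. The complexes $\wC(X'_S)$ form a $(k,b)$-bounded system. Theorem~\ref{thm:ramsey} gives a constrained map $\varphi$ on $K^k_{n_1+2}$, and we write $X_S:=X'_{B_S}$. Thus $\varphi(\sigma)\in \wC(X_\sigma)$, the sets $X_S$ with $S\neq\emptyset$ are path-connected, and $X_S\cap X_T=\emptyset$ for disjoint $S,T$. Put $K:=K_{n_1}^k$.

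\emph{Step 2: the class $u$ vanishes on $\Pi_2(K)$.} For each of the two spare vertices $v\in\{n_1+1,n_1+2\}$, let $c_v(\sigma):=v*\sigma$ if $\dim\sigma<k$, and $c_v(\sigma):=0$ otherwise. On $C(K)$, the chain map $\pi_v:=\mathrm{id}-\partial c_v-c_v\partial$ vanishes outside degrees $0$ and $k$. Use one spare vertex in each factor. This shows that the inclusion $\Pi_2(K)\to\Pi_2(K^k_{n_1+2})$ is homotopic to $\pi_{n_1+1}\otimes\pi_{n_1+2}$, which vanishes in degree $d-1$. Hence the cocycle $\sigma\otimes\rho\mapsto u(\varphi\sigma\times\varphi\rho)$ is a coboundary on $\Pi_2(K)$.

For $S\subseteq[n_1]$, let $\overline C(S)$ be the mapping cone of $\varphi\colon C(K[S])\to C(X_S)$, and let $\iota\colon C(X_S)\to\overline C(S)$ be the inclusion. The complex
\[\bigoplus_{\emptyset\neq\sigma\in K}\sigma\otimes\overline C([n_1]\setminus\sigma)\]
is the mapping cone of $1\otimes\varphi\colon\Pi_2(K)\to\bigoplus_\sigma\sigma\otimes C(X_{[n_1]\setminus\sigma})$. A cocycle whose pullback is a coboundary extends to the mapping cone. So $\sigma\otimes c\mapsto u(\varphi\sigma\times c)$ extends to a cocycle $\overline u$ on this complex. In the same way $c\otimes\sigma\mapsto u(c\times\varphi\sigma)$ extends to a cocycle $\overline u'$.

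\emph{Step 3: a second system.} Let $G(S):=\overline C(S)\otimes\overline C(S)$. Let $\nabla$ be the Alexander--Whitney diagonal, and define
\[\delta:=(\iota\otimes\iota)\nabla\varphi\colon C(K[S])\to G(S),\qquad\delta(\emptyset):=0.\]
Set
\[M(S)_i:=\wC_i(K[S])\oplus G(S)_{i+1},\qquad\partial(a,g):=(\partial a,\delta a-\partial g),\qquad\omega:=(\emptyset,0).\]

Let $S\ne\emptyset$. Since $\wH_i(K[S])=0$ for $i<k$, we have $H_i(\overline C(S))\cong\wH_i(X_S)$ for $i<k$. In particular $H_0(\overline C(S))=0$. By the K\"unneth formula, $H_0(G(S))=0$, and $H_j(G(S))$ for $j\le k$ involves only the groups $\wH_1(X_S),\dots,\wH_{k-1}(X_S)$. Hence $\dim H_j(G(S))\le kb^2$ for $j\le k$. The long exact sequence now gives $H_{-1}(M(S))=0$ and $\dim H_i(M(S))\le kb^2$ for $0\le i<k$. So $M$ is a $(k,kb^2)$-bounded system on $[n_1]$.

Theorem~\ref{thm:ramsey} gives a constrained map $(\theta,\eta)\colon\wC(K_n^k)\to M$, with labels $B'_1,\dots,B'_n$. This means that $\theta$ is a non-trivial chain map with $\theta(\sigma)\in\wC(K[B'_\sigma])$, and that
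\begin{equation}\label{eq:null}
\delta\theta=\partial\eta+\eta\partial,\qquad\eta(\sigma)\in G(B'_\sigma),\qquad \eta(\emptyset)=0.
\end{equation}

\emph{Step 4: the contradiction.} The map $\varphi\theta$ is non-trivial, and disjoint faces have disjoint supports. Let $\Psi\colon\Pi_3(K_n^k)\to C(\Conf_3)$ be the associated map.

For spaces $A_1,A_2,A_3$, consider two natural chain maps
\[C(A_1)\otimes C(A_2)\otimes C(A_3)\to C(A_1\times A_2)\otimes C(A_2\times A_3).\]
The first applies the shuffle product, then $\nabla$, then the two projections. The second applies $1\otimes\nabla\otimes1$ and then two shuffle products. By acyclic models they are naturally homotopic, and a natural homotopy respects supports. Hence $\Psi^*(u_{12}\smile u_{23})$ is cohomologous, up to sign, to
\[(\overline u\otimes\overline u')\circ(\theta\otimes\delta\theta\otimes\theta).\]
By~\eqref{eq:null}, this cochain is the coboundary of $\pm(\overline u\otimes\overline u')\circ(\theta\otimes\eta\otimes\theta)$. The latter is defined on $\Pi_3(K_n^k)$, because disjoint faces have disjoint labels.

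Since $\Psi$ commutes with permutations, it vanishes on all of $H^{2d-2}(\Conf_3)$. So it also induces zero on $H_{2d-2}$, which contradicts Proposition~\ref{prop:vkf}.
\end{proof}

\section{Optimality}\label{sec:opt}
In this section we prove Theorem~\ref{thm:lower}. If $2k<d$, we embed $K=K_n^k$ linearly in $\R^d$ and take the sets $K[[n]\setminus\{z\}]$. So assume that $d\le2k$, which forces $d\ge6$. Put
\[c:=d-k,\qquad e:=2k-d,\qquad a:=\lfloor d/2\rfloor-1.\]
The hypothesis $3k\le2d-3$ gives
\begin{equation}\label{eq:range}
2\le a\le k,\qquad 0\le e\le a-1,\qquad e+3\le c,\qquad k\le2c-3.
\end{equation}

We first build a complex that looks like $K_n^k$ once $2$ is inverted, but has no van Kampen type obstruction. That such obstructions are torsion, and that this can be exploited, goes back to \"Ozaydin~\cite{Oza}. We then place the complex in $\R^d$ by adapting the method of Weber~\cite{Weber}; see also~\cite{ST}.

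\begin{definition}
A \emph{labeled complex} is a finite CW complex $Y$ in which every cell has a non-empty label $\lambda\subseteq[n]$, such that the cells with $\lambda\subseteq S$ form a subcomplex $Y_S$ for every $S$. A map is \emph{label-preserving} if it sends each $Y_S$ into the corresponding subcomplex of the target. We set
\[E(Y):=\bigcup_{S\cap T=\emptyset}Y_S\times Y_T,\]
with the involution that exchanges the factors. We call $Y$ \emph{good} if for every $S\ne\emptyset$ the space $Y_S$ is non-empty and $e$-connected, and $\wH_i(Y_S;\Z[\frac12])=0$ for $i<k$.
\end{definition}
It is enough to find a good labeled simplicial complex $W$ in $\R^d$. Indeed, $W_S\cap W_T=W_{S\cap T}$ and $W_\emptyset=\emptyset$, so the sets $W_{[n]\setminus\{z\}}$, $z\in[n]$, are as required.

\begin{lemma}\label{lem:triangulate}
Let $W$ be obtained from a labeled simplicial complex $Z$, possibly empty, by attaching labeled cells of dimension at most $j$. Then there is a labeled simplicial complex $W'$ that contains $Z$ as a full subcomplex and whose other simplices have dimension at most $j$, together with a map $W'\to W$ that restricts to a homotopy equivalence $W'_S\to W_S$ for every $S$.
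\end{lemma}
\begin{proof}
Add the cells one at a time, as in~\cite[Theorem~2C.5]{Hat}. For a cell with label $\lambda$, lift its attaching map up to homotopy to the current $W'_\lambda$, and make it simplicial on a subdivided sphere. Attach the simplicial mapping cylinder and a cone over its free end, and give the new simplices the label $\lambda$. At the end, subdivide outside $Z$ to make $Z$ full.
\end{proof}

\subsection{Removing the obstruction}
\begin{lemma}\label{lem:equivariant}
There is a good labeled simplicial complex $Y$ of dimension at most $k$ with an equivariant map $E(Y)\to S^{d-1}$, where the sphere carries the antipodal action.
\end{lemma}
\begin{proof}
Let $r$ be a linear reflection of $S^{d-1}$. Let $\Omega$ be the space of paths $\gamma$ in $S^{d-1}$ with $\gamma(1)=r\gamma(0)$, with the involution $\gamma\mapsto-\gamma$. Evaluation at $0$ is an equivariant fibration $\Omega\to S^{d-1}$, with exact sequence
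\[\pi_{i+1}(S^{d-1})\xrightarrow{1-r_*}\pi_{i+1}(S^{d-1})\to\pi_i(\Omega)\to\pi_i(S^{d-1})\xrightarrow{1-r_*}\pi_i(S^{d-1}).\]
For $i\le2d-4$, every element of $\pi_i(S^{d-1})$ is a suspension, so $1-r_*$ is multiplication by $2$. Since $2k\le2d-4$, we conclude that $\Omega$ is $(d-3)$-connected and that
\begin{equation}\label{eq:four}
4\cdot\pi_i(\Omega)=0\qquad\text{for }i\le2k-1.
\end{equation}

For $j=a,\dots,k$ we construct a labeled complex $Y^j$ with one cell $e_\sigma$, of dimension $\dim\sigma$ and label $\sigma$, for each non-empty $\sigma\in K_n^j$. It will come with
\begin{itemize}
\item a label-preserving cellular map $q\colon Y^j\to K_n^j$ that sends each $e_\sigma$ to $\sigma$ with degree a power of two, and
\item an equivariant map $E(Y^j)\to\Omega$.
\end{itemize}
The first condition makes $q$ a $\Z[\frac12]$-homology isomorphism over every subcomplex of $K_n^j$.

We start with $Y^a:=K_n^a$. The equivariant map exists because $\dim E(Y^a)\le d-2$.

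Suppose that $Y^{j-1}$ is given, and let $\dim\sigma=j$. The part of $Y^{j-1}$ over $\partial\sigma$ has the same $2$-skeleton as $\partial\sigma$, so it is simply connected. It has the $\Z[\frac12]$-homology of $S^{j-1}$. By Serre's Hurewicz theorem modulo finite $2$-groups~\cite{Serre}, it receives a map from $S^{j-1}$ whose composition with $q$ has degree a power of two. Attach $e_\sigma$ along this map and extend $q$ by coning. Do this for all $\sigma$ of dimension $j$, and call the result $Y$.

We extend the equivariant map over the new cells $e_\sigma\times e_\rho$ of $E(Y)$ in order of their dimension $t\le 2k$, modifying $Y$ on the way. Suppose that the map is defined on $E(Y^{j-1})$ and on the new cells of dimension less than $t$. Let $Y'$ be obtained by precomposing the attaching map of every $j$-cell with a self-map of $S^{j-1}$ of degree $4$. There is a map $\mu\colon Y'\to Y$ that is the identity on $Y^{j-1}$ and the cone over this self-map on each $j$-cell. Pull back $q$ along $\mu$, and the equivariant map along $\mu\times\mu$.

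Each new $t$-cell has a factor of dimension $j$, so its obstruction in $\pi_{t-1}(\Omega)$ gets multiplied by $4$ or $16$. By~\eqref{eq:four} it vanishes. The involution permutes the cells freely, so the map extends equivariantly over the new $t$-cells of $E(Y')$. Replace $Y$ by $Y'$ and continue. This yields $Y^j$.

For $S\neq\emptyset$, the complex $Y^k_S$ has the $a$-skeleton of the simplex on $S$. So it is $e$-connected, by~\eqref{eq:range}. It also has the $\Z[\frac12]$-homology of $K_n^k[S]$. Thus $Y^k$ is good. Finally, triangulate it by Lemma~\ref{lem:triangulate}, pull back the equivariant map, and compose with $\Omega\to S^{d-1}$.
\end{proof}

\subsection{Separating disjoint labels}
Call a map from a complex of dimension at most $k$ to $\R^d$ \emph{generic} if it is linear and injective on each simplex of some subdivision, no point has three preimages, and the double points lie in a subpolyhedron of dimension at most $e$. Since $3k<2d$, every continuous map can be approximated by generic ones~\cite[Chapter~6]{Zee}.

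\begin{lemma}\label{lem:duality}
Let $A$ be a non-empty complex of dimension at most $k$, and let $f\colon A\to\R^d$ be generic. Then the map
\[\gamma\colon\R^d\setminus f(A)\to\Map(A,S^{d-1}),\qquad\gamma(x)(y)=\frac{x-f(y)}{\|x-f(y)\|},\]
is $k$-connected.
\end{lemma}
\begin{proof}
Put $Z:=f(A)$ and factor $\gamma$ as $\R^d\setminus Z\to\Map(Z,S^{d-1})\to\Map(A,S^{d-1})$.

By Spanier--Whitehead duality~\cite{SW}, the first map identifies the stable homotopy group $\pi^s_i(\R^d\setminus Z)$ with the stable cohomotopy group $\pi_s^{d-1-i}(Z_+)$. The latter equals $\pi_i\Map(Z,S^{d-1})$ for $i\le k$, because $i+\dim Z\le2d-4$. By general position, $\R^d\setminus Z$ is $(c-2)$-connected. So by Freudenthal's theorem $\pi_i(\R^d\setminus Z)\to\pi_i^s(\R^d\setminus Z)$ is bijective for $i<2c-3$ and onto for $i=2c-3$. As $k\le 2c-3$, the first map is $k$-connected.

Up to homotopy, $Z$ is obtained from $A$ by attaching cells of dimension at most $e+1$. So the second map is $(d-2-e)$-connected, and $d-2-e=2c-2\ge k$.
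\end{proof}

\begin{lemma}\label{lem:separate}
For $Y$ as in Lemma~\ref{lem:equivariant}, there is a generic map $f\colon Y\to\R^d$ under which simplices with disjoint labels have disjoint images.
\end{lemma}
\begin{proof}
Let $\Phi\colon E(Y)\to S^{d-1}$ be equivariant. We define $f$ on a growing subcomplex $Y^0$. Besides the properties in the statement, we require that the map
\[\widetilde f(x,y):=\frac{f(x)-f(y)}{\|f(x)-f(y)\|}\]
is equivariantly homotopic to $\Phi$ on $E(Y^0)$. By homotopy extension we may assume at each step that $\Phi=\widetilde f$ there.

Let $s$ be a new simplex with $\partial s\subseteq Y^0$ and with label $\lambda$. Put $A:=Y^0_{[n]\setminus\lambda}$. Then $E(Y^0\cup s)$ is obtained from $E(Y^0)$ by attaching $s\times A$ along $\partial s\times A$, together with its mirror image $A\times s$.

If $A$ is empty, extend $f$ over $s$ arbitrarily. Otherwise $\Phi$ defines a map $s\to\Map(A,S^{d-1})$ that equals $\gamma f$ on $\partial s$. By Lemma~\ref{lem:duality}, $f|_{\partial s}$ extends to a map $s\to\R^d\setminus f(A)$ such that $\gamma f$ is homotopic to this map relative to $\partial s$. The homotopy extends to $A\times s$ by symmetry. A small perturbation makes $f$ generic again and preserves the other requirements.
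\end{proof}

\subsection{The remaining intersections}
Simplices with intersecting labels may still meet. We repair the homology by adding cells, and these have such a low dimension that they can avoid everything else.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $f\colon Y\to\R^d$ be as in Lemma~\ref{lem:separate}. Subdivide so that $f$ is a simplicial map onto a geometric complex $Z\subseteq\R^d$, where small simplices inherit the labels of their carriers. Label each simplex of $Z$ by the intersection of the labels of its preimages. There are at most two preimages and their labels intersect, so $Z$ is a labeled complex.

Let $D\subseteq Z$ be the subcomplex generated by the simplices with two preimages, and let $\widetilde D:=f^{-1}(D)$. Both have dimension at most $e$. For every $S$, the space $Z_S$ is the pushout of $Y_S\supseteq\widetilde D_S\to D_S$.

Let $Q$ be the mapping cylinder of $\widetilde D\to D$. The cells of $D$ keep their labels, and the cylinder over a simplex of $\widetilde D$ gets the label of that simplex. Put $U:=Y\cup_{\widetilde D}Q$. Collapsing the cylinder gives homotopy equivalences $U_S\to Z_S$ for all $S$.

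We have $\dim Q\le e+1$, and every $Y_S$ with $S\ne\emptyset$ is $e$-connected. So the inclusion $\widetilde D\subseteq Y$ extends, cell by cell, to a label-preserving cellular map $g\colon Q\to Y$. Attach $Q\times[0,1]$ to $U$ by the identity on $Q\times\{0\}$, by $g$ on $Q\times\{1\}$, and by the projection on $\widetilde D\times[0,1]$. This gives a labeled complex $U^+$ whose new cells have dimension at most $e+2$. Since $Q_S\times[0,1]$ deformation retracts onto $Q_S\times\{1\}\cup\widetilde D_S\times[0,1]$, the space $U^+_S$ deformation retracts onto $Y_S$.

Attach the same new cells to $Z$, through the map $U\to Z$. The resulting labeled complex $W$ satisfies $W_S\simeq U_S^+\simeq Y_S$, so it is good. By Lemma~\ref{lem:triangulate} we may assume that $W$ is simplicial, that $Z$ is a full subcomplex, and that all other simplices have dimension at most $e+2$.

Place the vertices outside $Z$ generically in $\R^d$, so that none of them lies in the affine hull of $d$ or fewer other vertices. Consider two simplices of $W$, not both in $Z$. By~\eqref{eq:range}, they have at most $(e+3)+(k+1)\le d+1$ vertices together. Hence the two barycentric expressions of a common point have the same coefficients at all vertices outside $Z$. Their remaining coefficients then agree as well, because $Z$ is a geometric complex and is full in $W$. Thus $W$ is embedded in $\R^d$.
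\end{proof}

\section{Open problems}\label{sec:open}
The thresholds are now known exactly in characteristics two and three. We expect that in the other characteristics our upper bounds are close to the truth.
\begin{conjecture}
For every prime $p$ we have $\kappa(d,\Z_p)=(1-\frac1p)d+O_p(1)$, and $\kappa(d,\mathbb Q)=d-O(1)$.
\end{conjecture}
A proof would have to extend Section~\ref{sec:opt} beyond the range $3k\le2d-3$. There, triple points appear and Lemma~\ref{lem:duality} no longer applies. The first undecided case over the rationals is $d=4$: we do not know whether bounds on $\wH_0$ and $\wH_1$ bound the Helly number.

The bound in Theorem~\ref{thm:radon}(\ref{it:odd}) is polynomial in $b$. The bound in part~(\ref{it:three}) is much larger, since its proof nests three Ramsey arguments.
\begin{conjecture}
In Theorem~\ref{thm:radon}(\ref{it:three}), the Radon number is bounded by a polynomial in $b$ for every fixed $d$.
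\end{conjecture}

\end{document}
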